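\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{What Landau-Zener-St\"uckelberg interferometry reveals about the
system-bath coupling: a complete characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which properties of a weakly coupled environment are
encoded in the Landau-Zener-St\"uckelberg (LZS) patterns of a harmonically
driven qubit. We allow arbitrary noise spectra and cross correlations along
the three axes and treat the drive exactly. Of the nine real functions that
describe the noise, the patterns depend on only three combinations.
Conversely, we prove that two finite-time patterns, taken at one driving
frequency and over a bounded range of detunings and amplitudes, fix these
combinations at all frequencies. In a two-level flux qubit, critical current
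noise is therefore always identifiable, whereas charge noise, although
transverse, can always be imitated by longitudinal noise. For Ohmic baths we
also obtain an exact equation for the boundaries of population inversion.
They do not depend on temperature or on added classical noise, and they give
the ratio of the couplings without waiting for the steady state.
\end{abstract}

\maketitle

A qubit swept periodically through an avoided crossing displays
Landau-Zener-St\"uckelberg (LZS) interference patterns
\cite{oliver,berns,review}, whose multiphoton resonances are shaped by the
environment. An Ohmic bath coupled along the drive (longitudinal noise)
produces population inversion and antisymmetric stationary resonances
\cite{stace,hausinger}, which develop on the scale of the relaxation time
\cite{ferron}. Blattmann, H\"anggi and Kohler found symmetric resonances for
an Ohmic bath coupled to $\sigma_x$ \cite{blattmann}. Gramajo, Dom\'inguez
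and S\'anchez followed the patterns in time for Ohmic baths coupled to
$\sigma_z$ and $\sigma_y$, and proposed the symmetry of the stationary
resonances as a test of the type of coupling \cite{gramajo}. These two
comparisons rest on numerical solutions and near-resonance approximations
for a prescribed spectrum. They leave open what can be inferred when the
spectrum is unknown.

Quantum noise spectroscopy recovers unknown spectra by other means. It uses
spin locking \cite{yan}, pulse sequences \cite{paz}, or drives along more
than one axis \cite{khan}, and scans the frequency of the control. In an LZS
experiment there is a single drive axis and a single frequency, and each
rate mixes infinitely many sidebands \cite{grifoni,huang}. One ambiguity is
known in the absence of driving: Ohmic charge noise and cubic flux noise
give the same frequency dependence of the relaxation time \cite{quintana}.
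This reflects the possibility of trading a momentum coupling for a
coordinate coupling \cite{leggett}. The gauge freedoms studied in
Lindbladian learning \cite{flammia} have a different origin, namely unknown
preparation and readout errors.

In this work we solve the inverse problem of LZS interferometry for a weakly
coupled two-level system. We first show that the static ambiguity survives
driving of any strength, so that the test of Ref.~\cite{gramajo} fails
without an assumption on the spectra. Our main result is the converse: the
patterns determine a $2\times2$ real matrix of spectra at all frequencies,
and nothing else. To our knowledge, no such uniqueness result was available.
For Ohmic baths, we replace the symmetry test by an exact relation that
gives the ratio of the couplings.

Section~\ref{s:model} defines the model and the measured patterns.
Section~\ref{s:tls} contains the results for two levels, and
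Sec.~\ref{s:multi} examines which of them extend to more levels. We conclude
in Sec.~\ref{s:end}. The proofs are given in the Appendices.

\section{Dynamics of the driven qubit}
\label{s:model}

\subsection{The qubit and its noise channels}

With $\hbar=k_B=1$, the qubit Hamiltonian is
\begin{equation}
H(t)=-\frac{\epsilon(t)}{2}\sigma_z-\frac{\Delta}{2}\sigma_x,\quad
\epsilon(t)=\epsilon_0+A\cos\omega_0t,
\label{H}
\end{equation}
with known parameters and $\Delta>0$. The environment couples through
$H_{int}=\sum_i\sigma_i\otimes B_i$, $i=x,y,z$. In the three-junction flux
qubit \cite{orlando}, $B_z$, $B_y$ and $B_x$ represent flux, charge and
critical current noise, respectively \cite{gramajo}.

The noise is stationary, has zero mean, and is described by the positive
semidefinite Hermitian matrix
\begin{equation}
g_{ij}(\nu)=\int_{-\infty}^{\infty}dt\,e^{i\nu t}
\langle B_i(t)B_j(0)\rangle ,
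\end{equation}
where $\nu>0$ corresponds to emission into the bath. This matrix contains
nine real functions. We assume only that they are continuous for $\nu\neq0$,
that they grow at most polynomially as $|\nu|\to\infty$, and that
\begin{equation}
g_{xx}(\nu)/\nu\to0\quad\text{as }\nu\to-\infty .
\label{growth}
\end{equation}
Equation~(\ref{growth}) holds for a thermal bath, even without a cutoff, and
for any bounded spectrum. Thermal equilibrium is not required.

\subsection{Floquet-Markov rates and finite-time patterns}

Let $\psi_0(t)$ and $\psi_1(t)$ be the Floquet solutions of Eq.~(\ref{H}),
and let $\Omega$ be the quasienergy of $\psi_1$ minus that of $\psi_0$. We
exclude the degeneracies $\Omega\in\omega_0\mathbb Z$ and define
\begin{align}
\bm s(t)&=\langle\psi_0|\bm\sigma|\psi_0\rangle,\nonumber\\
\bm u(t)&=\langle\psi_0|\bm\sigma|\psi_1\rangle
=\sum_k\bm u_k\,e^{-i\nu_kt},
\end{align}
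with $\nu_k=\Omega+k\omega_0$.

We work throughout in the weak-coupling (secular) limit of the
Floquet-Markov equation \cite{grifoni,breuer}. It applies when the
dissipative rates are small compared with the distance from $\Omega$ to
$\omega_0\mathbb Z$. In this limit the transition rates are
\begin{equation}
W_\downarrow=\sum_k\bm u_k^\dagger g(\nu_k)\bm u_k,\quad
W_\uparrow=\sum_k\bm u_k^{T}g(-\nu_k)\bm u_k^{*}.
\label{W}
\end{equation}
The population difference $p=\rho_{00}-\rho_{11}$ of the Floquet states
obeys $\dot p=D-\Gamma p$, where $D=W_\downarrow-W_\uparrow$ and
$\Gamma=1/t_r=W_\downarrow+W_\uparrow$.

An LZS pattern is the probability $P_+$ of finding $\sigma_z=+1$ after a
driving time $t$, as a function of $\epsilon_0$ and $A$. It is averaged over
the coherent oscillations, so that $2P_+-1=\overline{s_z}\,p(t)$. The bar
denotes the average over a period $\tau=2\pi/\omega_0$.

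We call $P^g$ and $P^e$ the patterns obtained from the ground and excited
states of the undriven qubit. These states give $p(0)=\pm p_0$, with
$p_0=\bm s(0)\cdot(\Delta,0,\epsilon_0)/E$ and
$E=(\epsilon_0^2+\Delta^2)^{1/2}$. As in spin-locking spectroscopy
\cite{khan}, the difference and the sum separate $\Gamma$ from $D$:
\begin{align}
P^g-P^e&=\overline{s_z}\,p_0\,e^{-\Gamma t},\label{contrast}\\
M\equiv P^g+P^e-1&=\overline{s_z}\,D\,\frac{1-e^{-\Gamma t}}{\Gamma}.
\label{M}
\end{align}
For $t\to\infty$, $M$ tends to the stationary value of $2P_+-1$.

\section{Two-level regime}
\label{s:tls}

\subsection{Environments with identical patterns}

We introduce the real symmetric matrix $G(\nu)$ with entries
\begin{align}
G_{xx}&=g_{xx},\nonumber\\
G_{xz}&={\rm Re}\,g_{xz}-\frac{\nu}{\Delta}\,{\rm Im}\,g_{xy},\nonumber\\
G_{zz}&=g_{zz}+\frac{\nu^2}{\Delta^2}\,g_{yy}
+\frac{2\nu}{\Delta}\,{\rm Im}\,g_{yz}.
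\label{G}
\end{align}

\begin{theorem}
Two environments with the same $G$ give the same patterns for all
$\epsilon_0$, $A$, $\omega_0$ and $t$, and for all initial states. They also
give the same relaxation and decoherence times.
\end{theorem}

The proof is in Appendix~\ref{a:A}. Its origin is the equation of motion
$\dot\sigma_z=-\Delta\sigma_y$, in which the drive does not appear. To first
order in the noise, the unitary operator $\exp(-i\sigma_zB_y/\Delta)$
replaces $\sigma_yB_y$ by $\sigma_z\dot B_y/\Delta$. This operator commutes
with both the drive and the measured observable.

In particular, a transverse bath coupled to $\sigma_y$ with spectral density
$J(\nu)=\gamma\nu$ is imitated by a longitudinal bath with
$J(\nu)=\gamma\nu^3/\Delta^2$ at the same temperature. The symmetric
resonances, the linear background and the ratio of relaxation to decoherence
times that Ref.~\cite{gramajo} associates with transverse coupling are all
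reproduced by this longitudinal bath. Such a spectrum is not unrealistic:
one model of measured high-frequency flux noise gave best-fit exponents
between $2.5$ and $3$ \cite{quintana}.

\subsection{Recovering the spectra from finite-time patterns}

Our main result is that Theorem 1 describes the only ambiguity, and that a
bounded part of two patterns already contains all the available information.

\begin{theorem}
Fix $\Delta$ and $\omega_0$, a driving time $0<t<\infty$, and any $A_0>0$.
Two environments give the same $P^g$ and $P^e$ on the rectangle
\begin{equation}
|\epsilon_0|<\Delta+5\omega_0,\qquad 0\le A<A_0,
\label{rect}
\end{equation}
if and only if they have the same $G(\nu)$ for all $\nu\neq0$.
\end{theorem}

The conclusion covers positive and negative frequencies, including those
below the gap and those far outside the scanned range of detunings.

The proof, given in Appendix~\ref{a:B}, follows the curves of constant
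$\Omega$ in the $(\epsilon_0,A)$ plane. Along such a curve the bath is
sampled on a fixed comb of frequencies $\nu_k$, and only the weights change.
To separate the unknowns we use the functions
\begin{equation}
a=G_{zz}+\Big(\frac{\nu^2}{\Delta^2}-1\Big)G_{xx},\quad
b=\frac{G_{xx}}{\nu},\quad c=G_{xz},
\label{abc}
\end{equation}
and write $a_k=a(\nu_k)$, and likewise for $b$ and $c$. The $x$ and $z$
components of $\bm u_k$ can be chosen real, and we call them $X_k$ and
$Z_k$. The rate then has the exact form
\begin{equation}
W_\downarrow=\sum_k\big(a_kZ_k^2+2c_kX_kZ_k\big)
-\sum_kj_k\,(b_{k+1}-b_k),
\label{split}
\end{equation}
where $j_k$ is a current between neighboring sidebands, defined in
Eq.~(\ref{j}).

Without driving the current vanishes, and
\begin{equation}
W_\downarrow=\frac{\Delta^2a(E)-2\Delta\epsilon_0\,c(E)}{E^2}.
\label{static}
\end{equation}
The two signs of $\epsilon_0$ thus give $a$ and $c$ above the gap. On the
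curve $\Omega=\nu$ that starts at $A=0$ and $E=\nu$, the last term of
Eq.~(\ref{split}), including its sign, equals
\begin{equation}
\frac{A^2\Delta^2}{4\nu^2}\sum_{\pm}
\frac{b(\nu\pm\omega_0)-b(\nu)}{\nu\pm\omega_0}+O(A^3).
\label{second}
\end{equation}
This yields a difference equation for the $\sigma_x$ spectrum. The higher
orders in $A$, together with Eq.~(\ref{growth}), fix its integration
constants and determine the remaining frequencies.

Theorem 2 has a simple consequence for the classification of noise. The
spectrum $g_{xx}$ is always identifiable, and \emph{an environment can be
imitated by a purely longitudinal one if and only if $g_{xx}=0$}. For the
``if'' part, note that positivity then forces $g_{xy}=g_{xz}=0$. The two
transverse couplings, $\sigma_x$ in Ref.~\cite{blattmann} and $\sigma_y$ in
Ref.~\cite{gramajo}, therefore fall on opposite sides of the distinction
that LZS interferometry can draw.

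Both the drive and the finite duration are needed. The undriven rates do not
contain $b$, by Eq.~(\ref{static}) and its analog for $W_\uparrow$. The
stationary pattern depends only on $W_\uparrow/W_\downarrow$. It is
unchanged when $G$ is multiplied by any positive, even function of period
$\omega_0$, because both rates acquire the same factor. At a given driving
frequency, finite-time patterns thus carry strictly more information than
the steady state.

The excited-state preparation can usually be avoided. If the undriven
excitation rate is nonzero, Theorem 2 also holds for the ground-state
patterns at times $t$ and $2t$. In that case $p(t)\neq p_0$ at small $A$, so
$[p(2t)-p(t)]/[p(t)-p_0]=e^{-\Gamma t}$ gives $\Gamma$, and $p(t)$ then
gives $D$.

\subsection{Mixed Ohmic noise}

We now take three independent channels with Ohmic dissipation,
\begin{equation}
g_{ii}(\nu)-g_{ii}(-\nu)=\gamma_i\nu .
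\label{ohm}
\end{equation}
This describes Ohmic baths in the limit of a large cutoff, each at its own
temperature. It also allows any additional classical noise, such as $1/f$
noise, since classical spectra are even. The odd parts of $G_{xx}$ and
$G_{zz}$ are now proportional to $\gamma_x\nu$ and
$\gamma_z\nu+\gamma_y\nu^3/\Delta^2$, so Theorem 2 determines all three
couplings. The sideband sums in $D$ can also be done exactly.

\begin{theorem}
Under Eq.~(\ref{ohm}), for arbitrary $\epsilon_0$, $A$, $\Delta$ and
$\omega_0$, one has $\overline{s_z}=\partial_{\epsilon_0}\Omega$ and
\begin{align}
D={}&(\gamma_z+\gamma_y)\,\Delta\,\partial_\Delta\Omega\nonumber\\
&+(\gamma_x+\gamma_y)\,
(\epsilon_0\partial_{\epsilon_0}+A\partial_A)\,\Omega .
\label{D}
\end{align}
The sign of $M$ is therefore independent of the driving time, of the
temperatures and of the classical noise.
\end{theorem}

The proof is in Appendix~\ref{a:C}. By Eq.~(\ref{M}), the zeros of $M$ at
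any time are the lines $P_+=1/2$ of the stationary pattern. They form two
families. The first, $\partial_{\epsilon_0}\Omega=0$, marks the centers of
the resonances and does not depend on the bath. On the second,
\begin{equation}
\kappa\equiv\frac{\gamma_x+\gamma_y}{\gamma_z+\gamma_y}
=-\frac{\Delta\,\partial_\Delta\Omega}
{(\epsilon_0\partial_{\epsilon_0}+A\partial_A)\,\Omega},
\label{kappa}
\end{equation}
wherever the denominator is nonzero. The right-hand side involves only the
isolated qubit, so one zero crossing measures $\kappa$. For the mixture
$\gamma_z=\gamma\cos^2\theta$, $\gamma_y=\gamma\sin^2\theta$, $\gamma_x=0$
of Ref.~\cite{gramajo}, it measures $\kappa=\sin^2\theta$. That work
concluded that longer driving times were needed to discriminate between the
couplings. With two preparations, a short pulse reduces the size of $M$ but
does not move its zeros.

These zeros also explain the two line shapes. Consider the $n$-photon
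resonance, $n\ge1$, at small $\Delta$. Let $\xi=A/\omega_0$, and suppose that
the Bessel function $J_n=J_n(\xi)$ is nonzero. Appendix~\ref{a:C} shows the
following, in a neighborhood of the resonance that does not shrink with
$\Delta$.

(i) For $\kappa=0$, $M$ has exactly one zero and is negative on its
low-detuning side. This is the antisymmetric resonance.

(ii) For $\kappa>0$ and small $\zeta=(1+1/\kappa)\Delta^2/\omega_0^2$, $M$
has two zeros, counted with multiplicity, and is positive on both flanks.
This is the nearly symmetric resonance. The zeros enclose a window of
population inversion of width $|w|$, where
\begin{equation}
w=\frac{\Delta^2}{n\omega_0}
\Big(\frac{J_n^2}{\kappa}+\xi J_nJ_n'\Big)+O(\zeta^2\omega_0).
\label{w}
\end{equation}

Extrapolating Eq.~(\ref{w}) to $w\sim\omega_0$ places the crossover between
the two shapes at $\kappa\sim\Delta^2J_n^2/(n\omega_0^2)$. This estimate
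accounts for the dominance of a small transverse admixture observed in
Refs.~\cite{blattmann,gramajo}. The latter found longitudinal features only
for $\gamma_y/\gamma_z<0.005$, with $\Delta/\omega_0\simeq0.11$ and
$\xi\simeq9$. At these values the leading term of Eq.~(\ref{w}) is about
$0.14\,\omega_0$ for $n=1$, a sizable fraction of the spacing between
resonances.

\section{Multilevel regime}
\label{s:multi}

The equivalence behind Theorem 1 is not restricted to two levels. Let
$H(t)=H_0-f(t){\cal A}$ with periodic $f$, and let
${\cal A}'=i[H_0,{\cal A}]$. Any two solutions of the Schr\"odinger equation
satisfy
\begin{equation}
\langle\psi_\beta|{\cal A}'|\psi_\alpha\rangle
=\frac{d}{dt}\langle\psi_\beta|{\cal A}|\psi_\alpha\rangle .
\end{equation}
A Fourier component of frequency $\nu$ is thus multiplied by $-i\nu$. Each
dissipative coefficient of the secular master equation is a sum of products
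of one such component and the conjugate of another at the same frequency,
weighted by $g(\nu)$. Hence noise on ${\cal A}'$ with spectrum $g(\nu)$ is
equivalent to noise on ${\cal A}$ with spectrum $\nu^2g(\nu)$.

For an rf-SQUID or a fluxonium, the flux drive couples to the phase
$\varphi$, and $i[H_0,\varphi]$ is proportional to the charge. Charge noise
is then imitated by flux noise in every LZS diamond.

For the three-junction qubit, the linearized drive couples to the loop
current $I\propto\sin2\varphi_m$, where $\varphi_m$ is the phase along the
double well. The commutator is proportional to $\{n_m,\cos2\varphi_m\}$
rather than to the conjugate charge $n_m$. The two operators become
proportional in the lowest doublet, but the argument does not enforce this
for the higher levels. The upper diamonds \cite{berns} may therefore
separate charge noise from flux noise. We have not proved a multilevel
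counterpart of Theorem 2.

\section{Concluding remarks}
\label{s:end}

For a weakly coupled two-level system, the information contained in LZS
patterns is exactly the matrix $G(\nu)$ of Eq.~(\ref{G}). Two finite-time
patterns at one driving frequency determine it, while the stationary pattern
does not. Identifying charge noise from the symmetry of the resonances
requires an assumption on the spectra. Under the Ohmic assumption,
Eq.~(\ref{kappa}) turns that qualitative test into a measurement of the
coupling ratio.

Two limitations should be kept in mind. First, Theorem 2 is a uniqueness
statement for exact data, and we give no bound on its sensitivity to
measurement errors. Frequencies far from the scanned range enter only at
high order in $A$, so a practical reconstruction will need larger
amplitudes. Second, the secular limit fails close to a resonance when the
dephasing rate exceeds the dressed gap $\Delta|J_n|$. Our results do not
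cover that regime.

\appendix

\section{Fourier components of the transition elements}
\label{a:A}

Both $\bm s$ and $\bm u$ obey the Bloch equations
\begin{equation}
\dot u_x=\epsilon u_y,\quad
\dot u_y=\Delta u_z-\epsilon u_x,\quad
\dot u_z=-\Delta u_y .
\label{bloch}
\end{equation}
Since $H(t)$ is real and even in $t$, $\psi_\alpha(-t)^*$ is a Floquet
solution with the same quasienergy as $\psi_\alpha(t)$. By nondegeneracy we
can choose the phases so that the two coincide. Then $X_k$ and $Z_k$ are
real, and the last of Eqs.~(\ref{bloch}) gives
\begin{equation}
\bm u_k=(X_k,\,iy_k,\,Z_k),\qquad y_k=\nu_kZ_k/\Delta .
\label{uk}
\end{equation}
Inserting this in Eq.~(\ref{W}), with $v_k=(X_k,Z_k)^T$, we find
\begin{equation}
W_{\downarrow,\uparrow}=\sum_kv_k^TG(\pm\nu_k)\,v_k .
\label{WG}
\end{equation}
The components $\bm s_k$ of $\bm s$ also have the form (\ref{uk}), with
$k\omega_0$ in place of $\nu_k$. The pure dephasing rate
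$2\sum_k\bm s_k^\dagger g(k\omega_0)\bm s_k$, when finite, therefore depends
only on $G$ as well. This proves Theorem 1.

The first two of Eqs.~(\ref{bloch}) read
\begin{align}
\nu_kX_k+\epsilon_0y_k&=-\tfrac A2\,(y_{k+1}+y_{k-1}),\nonumber\\
\epsilon_0X_k+\Big(\nu_k-\frac{\Delta^2}{\nu_k}\Big)y_k
&=-\tfrac A2\,(X_{k+1}+X_{k-1}).
\label{rec}
\end{align}
Multiplying the first by $X_k$ and the second by $y_k$ and subtracting gives
a continuity equation,
\begin{align}
&\nu_k\Big[X_k^2-\Big(\frac{\nu_k^2}{\Delta^2}-1\Big)Z_k^2\Big]
=j_k-j_{k-1},\nonumber\\
&j_k=\tfrac A2\,(y_kX_{k+1}-X_ky_{k+1}).
\label{j}
\end{align}
We use it to eliminate $X_k^2$ from Eq.~(\ref{WG}) and sum by parts, which
yields Eq.~(\ref{split}). All sums converge, because $e^{i\Omega t}\bm u(t)$
is periodic and analytic in $t$, so its coefficients decay exponentially.

Finally, inserting $|\psi_0\rangle\langle\psi_0|=
1-|\psi_1\rangle\langle\psi_1|$ between two Pauli matrices gives an identity
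that we use below:
\begin{equation}
u_i^*u_j=\delta_{ij}-s_is_j-i\sum_l\varepsilon_{ijl}\,s_l .
\label{uu}
\end{equation}

\section{Proof of Theorem 2}
\label{a:B}

The ``if'' part is Theorem 1. For the converse, suppose that two
environments give the same patterns. In this Appendix $G$, $a$, $b$, $c$ and
$W_\downarrow$ denote the \emph{differences} between the two environments.
We must show that $G=0$.

\emph{Step 1: curves of constant quasienergy.} Choose
$\nu_1\in(\Delta,\Delta+\omega_0)$ with $2\nu_1\notin\omega_0\mathbb Z$, and
label the comb as $\nu_k=\nu_1+(k-1)\omega_0$. For $q=1,\dots,5$ put
$\nu=\nu_q$ and $\epsilon=\pm(\nu^2-\Delta^2)^{1/2}$. The ten points
$(\epsilon_0,A)=(\epsilon,0)$ lie in the rectangle (\ref{rect}).

At each point the one-period propagator has distinct eigenvalues, so the
Floquet solutions and $\Omega$ are analytic nearby. We take the branch with
$\Omega=E$ at $A=0$. Since $\partial_{\epsilon_0}\Omega=\epsilon/\nu\neq0$,
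there is an analytic curve $\epsilon_0(A)$ on which $\Omega=\nu$. We call it
a $q$-curve. On it $\overline{s_z}\,p_0\to\epsilon/\nu\neq0$ as $A\to0$.
For small $A$, Eqs.~(\ref{contrast}) and (\ref{M}) therefore determine both
rates. Thus $W_\downarrow=0$ on all ten curves.

At $A=0$ only the harmonic $k=q$ is present, and up to a sign
\begin{equation}
(X_q,y_q,Z_q)=(-\epsilon/\nu,\;1,\;\Delta/\nu).
\end{equation}
For $k\neq q$, the determinant of the left side of Eqs.~(\ref{rec}) tends to
$\nu_k^2-\nu^2\neq0$. Induction on $|k-q|$ then gives
$\bm u_k=O(A^{|k-q|})$.

Hence the Taylor polynomial in $A$ of degree $l-1$ of $e^{i\nu t}\bm u(t)$
has no harmonics with $|k-q|\ge l$. The remainder and each of its time
derivatives are $O(A^l)$, uniformly in $t$. By Parseval's identity,
\begin{equation}
\sum_{|k-q|\ge l}|\nu_k|^{m}|\bm u_k|^2=O(A^{2l})
\label{tail}
\end{equation}
for every $m\ge0$. This bound controls all the tails discarded below.

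\emph{Step 2: order $A^0$.} Equation~(\ref{static}), for both signs of
$\epsilon$, gives $a_k=c_k=0$ for $k=1,\dots,5$.

\emph{Step 3: order $A^2$.} At $\mu=\nu\pm\omega_0$, Eqs.~(\ref{rec}) give,
up to $O(A^2)$,
\begin{equation}
X_{q\pm1}=-\frac A2\,\frac{1-\Delta^2/(\mu\nu)}{\mu-\nu},\qquad
y_{q\pm1}=\frac A2\,\frac{\epsilon/\nu}{\mu-\nu}.
\end{equation}
It follows that, up to $O(A^3)$,
\begin{equation}
j_q=-\frac{A^2\Delta^2}{4\nu^2\nu_{q+1}},\qquad
j_{q-1}=\frac{A^2\Delta^2}{4\nu^2\nu_{q-1}}.
\end{equation}
All other currents are $O(A^4)$, which proves Eq.~(\ref{second}). For
$q=2,3,4$ the first sum in Eq.~(\ref{split}) is $O(A^4)$ by Step 2, so the
$A^2$ term of Eq.~(\ref{second}) must vanish. These three conditions say
that, for some constant $C$,
\begin{equation}
b_{k+1}-b_k=C\,\nu_k\nu_{k+1},\qquad k=1,\dots,4 .
\end{equation}

\emph{Step 4: order $A^4$.} Take $q=3$. The first sum in Eq.~(\ref{split})
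is now $O(A^6)$, and so is the contribution of the currents with $k\le0$ or
$k\ge5$. Therefore
\begin{equation}
W_\downarrow=-CS+O(A^6),\qquad S=\sum_k\nu_k\nu_{k+1}\,j_k .
\end{equation}
We evaluate $S$ in the time domain. Equation~(\ref{uk}) gives
$S=-A\,\overline{\sin(\omega_0t)\,{\rm Re}(\dot u_y^*\dot u_x)}$.
Equations~(\ref{bloch}) and (\ref{uu}) give
${\rm Re}(\dot u_y^*\dot u_x)=-\epsilon(t)s_y\dot s_y$. After an integration
by parts,
\begin{equation}
S=-\frac{A\omega_0}{2}\,
\overline{s_y^2\,(\epsilon_0\cos\omega_0t+A\cos2\omega_0t)} .
\end{equation}

The Bloch equations imply
\begin{equation}
\ddot s_y+[\Delta^2+\epsilon(t)^2]\,s_y=A\omega_0\sin(\omega_0t)\,s_x ,
\end{equation}
with $\dot s_x=\epsilon(t)s_y$ and $s_x=\Delta/\nu$ at $A=0$. The periodic
solution is $s_y=\eta_1\sin\omega_0t+\eta_2\sin2\omega_0t+O(A^3)$, where to
leading order
\begin{equation}
\eta_1=\frac{A\omega_0\Delta}{\nu(\nu^2-\omega_0^2)},\qquad
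\eta_2=-\frac{3\epsilon A\eta_1}{2(\nu^2-4\omega_0^2)} .
\end{equation}
The averages of $s_y^2\cos\omega_0t$ and $s_y^2\cos2\omega_0t$ are
$\eta_1\eta_2/2$ and $-\eta_1^2/4$ to leading order. Thus
\begin{equation}
S=\frac{A^4\omega_0^3\Delta^2}{8\nu^2(\nu^2-\omega_0^2)^2}
\Big(1+\frac{3\epsilon^2}{\nu^2-4\omega_0^2}\Big)+O(A^5).
\end{equation}
The coefficient is positive because $\nu=\nu_3>2\omega_0$. Hence $C=0$ and
$b_1=\dots=b_5\equiv b_*$.

By Eq.~(\ref{split}), the matrix with $a_k=c_k=0$ and $b_k=b_*$ for
\emph{all} $k$ contributes nothing to $W_\downarrow$. We subtract it from
$G$ and call the result $\tilde G$. This matrix is polynomially bounded,
vanishes at $k=1,\dots,5$, and satisfies
$\sum_kv_k^T\tilde G(\nu_k)v_k=0$ on all ten curves.

\emph{Step 5: directions of distant harmonics.} Let $d=\pm1$ and
$\mu_l=\nu+ld\omega_0$. At leading order in $A$, Eqs.~(\ref{rec}) give the
harmonic at $\mu_l$ from the one at $\mu_{l-1}$ through
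\begin{equation}
\begin{pmatrix}X\\y\end{pmatrix}\mapsto
\frac{-A/2}{\mu_l^2-\nu^2}
\begin{pmatrix}-\epsilon&\mu_l-\Delta^2/\mu_l\\ \mu_l&-\epsilon\end{pmatrix}
\begin{pmatrix}X\\y\end{pmatrix}.
\end{equation}
Write $X/y=\epsilon\,r_l(\nu)$ for the leading term at $\mu_l$. Then
$r_0=-1/\nu$ and
\begin{equation}
r_l=\frac{\mu_l-\Delta^2/\mu_l-(\nu^2-\Delta^2)\,r_{l-1}}
{(\nu^2-\Delta^2)(\mu_lr_{l-1}-1)} .
\end{equation}
By induction, $r_l$ is a rational function of $\nu$ with $\nu r_l\to-1$ as
$\nu\to\infty$. So neither $r_l$ nor $\mu_lr_{l-1}-1$ vanishes identically.
Away from their zeros and poles, the harmonic at $\mu_l$ is exactly of order
$A^l$, and the two signs of $\epsilon$ give two distinct directions.

The same frequency $\mu_l$ is reached in $l+1$ steps from
$\nu'=\nu-d\omega_0$. This gives two further directions, unless
\begin{equation}
(\nu^2-\Delta^2)\,r_l(\nu)^2=(\nu'^2-\Delta^2)\,r_{l+1}(\nu')^2 .
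\label{coin}
\end{equation}
At $\nu=-d\Delta$ the left side has a zero or pole of odd order. The right
side has even order there, because $\nu'^2=(\Delta+\omega_0)^2\neq\Delta^2$.
So Eq.~(\ref{coin}) is not an identity and has finitely many solutions.

We discard the values of $\nu_1$ at which any of these exceptions occurs,
for any $l$, $d$ and $q$. They form a countable set. For the remaining
values the four directions are distinct, and they stay distinct in the
variables $(X,Z)$ since $Z=\Delta y/\mu_l$.

\emph{Step 6: induction along the comb.} Suppose that $\tilde G(\nu_k)=0$
for $1-N\le k\le5+N$, as holds for $N=0$. The site $k=6+N$ is at distance
$N+1$ from $q=5$ and at distance $N+2$ from $q=4$. In both cases every other
site where $\tilde G$ may be nonzero is strictly farther from $q$.

By Eq.~(\ref{tail}), the leading order in $A$ on the $5$-curves and
$4$-curves shows that the quadratic form $\tilde G(\nu_{6+N})$ vanishes on
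the four directions of Step 5. A nonzero quadratic form in two variables has
at most two null directions, so $\tilde G(\nu_{6+N})=0$. The same argument
with $q=1,2$ gives $\tilde G(\nu_{-N})=0$. Hence $\tilde G$ vanishes on the
whole comb.

We have shown that $a_k=c_k=0$ and $G_{xx}(\nu_k)=b_*\nu_k$ for all $k$.
Letting $k\to-\infty$ and using Eq.~(\ref{growth}) gives $b_*=0$. Thus $G$
vanishes outside a countable set of frequencies, and by continuity for all
$\nu\neq0$. This completes the proof.

\section{Ohmic sum rules and zeros near a resonance}
\label{a:C}

For independent channels, Eqs.~(\ref{W}) and (\ref{ohm}) give
$D=\sum_i\gamma_iK_i$, where
\begin{equation}
K_i=\sum_k\nu_k|u_{i,k}|^2=-{\rm Im}\,\overline{u_i^*\dot u_i}.
\end{equation}
Using Eqs.~(\ref{bloch}) and (\ref{uu}) we obtain
\begin{equation}
K_z=\Delta\,\overline{s_x},\quad
K_x=\overline{\epsilon(t)s_z},\quad
K_y=K_x+K_z .
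\end{equation}
These are Floquet versions of the Thomas-Reiche-Kuhn sum rule. They
correspond to the temperature-independent inhomogeneous term of the Ohmic
Bloch equations used in Ref.~\cite{blattmann}.

The Hellmann-Feynman theorem for quasienergies \cite{sambe} states that the
derivative of a quasienergy with respect to a parameter is the period
average of $\langle\partial H\rangle$. It gives
\begin{equation}
\partial_\Delta\Omega=\overline{s_x},\quad
\partial_{\epsilon_0}\Omega=\overline{s_z},\quad
\partial_A\Omega=\overline{s_z\cos\omega_0t},
\end{equation}
and Eq.~(\ref{D}) follows. The statement on the sign of $M$ holds because
the last factor in Eq.~(\ref{M}) is positive. This proves Theorem 3.

To locate the zeros, put $\delta=\epsilon_0-n\omega_0$ and $\Phi=\Omega^2$,
where $\Omega$ is the representative closest to zero. The one-period
propagator satisfies
\begin{equation}
\tfrac12(-1)^n\,{\rm tr}\,U(\tau)=\cos(\pi\sqrt\Phi/\omega_0).
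\end{equation}
The left side is entire in $\delta$, $\xi$ and $\Delta$, and even in
$\Delta$. The right side is analytic in $\Phi$ with nonzero slope at
$\Phi=0$. Hence $\Phi$ is analytic in $(\delta,\xi,\Delta^2)$ near
$\delta=\Delta=0$.

At $\Delta=0$ we have $\Phi=\delta^2$. At $\delta=0$, the second-order Dyson
term gives $1-\Delta^2\tau^2J_n^2/8+O(\Delta^4)$ for the left side.
Therefore
\begin{equation}
\Phi=\delta^2+\Delta^2\big[J_n^2+\delta R_1+\Delta^2R_2\big],
\end{equation}
with analytic $R_1$ and $R_2$. For $J_n\neq0$ and small $\delta$ and
$\Delta$, both $\Phi$ and
$\Delta\partial_\Delta\Phi=2\Delta^2[J_n^2+O(\delta,\Delta^2)]$ are
positive.

By Theorem 3, $M$ has the sign of the product of $\partial_\delta\Phi$ and
\begin{equation}
Q=\Delta\partial_\Delta\Phi
+\kappa\,(\epsilon_0\partial_\delta+\xi\partial_\xi)\,\Phi .
\end{equation}
The factor $\partial_\delta\Phi=2\delta+O(\Delta^2)$ is increasing and has
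one zero, $\delta_0=O(\Delta^2)$. For $\kappa=0$ we have $Q>0$, which proves
statement (i).

For $\kappa>0$ we use units $\omega_0=1$. The slope of $Q/\kappa$ in
$\delta$ is $2n+O(\delta,\zeta)$, and its value at $\delta_0$ is
\begin{equation}
2\Delta^2\big(J_n^2/\kappa+\xi J_nJ_n'\big)+O(\zeta^2).
\end{equation}
For small $\zeta$, $Q$ is thus increasing and has one zero, at
$\delta_0-w$, with $w$ given by Eq.~(\ref{w}). The product of the two
increasing factors is negative between their zeros and positive outside.
This proves statement (ii). At the zero of $Q$ the denominator of
Eq.~(\ref{kappa}) is nonzero, because $\Delta\partial_\Delta\Phi>0$.

\end{document}
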